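\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cbar}{\overline{\mathbb{C}}}
\newcommand{\ann}{\mathcal{A}}
\newcommand{\Belt}{\operatorname{Belt}}
\newcommand{\Harm}{\operatorname{Harm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The monoid of degenerate rigged annuli and its Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

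\begin{abstract}
Radnell and Schippers showed that the Neretin--Segal semigroup of annuli with
quasisymmetric riggings is a complex Banach manifold, covered by a
Teichm\"uller space, in which multiplication is holomorphic. We remove the
assumption that the two boundary curves are disjoint. The Grunsky operator
embeds the whole monoid of possibly degenerate annuli onto a complex
submanifold of a Banach space. Each degenerate component is a Teichm\"uller
space, and multiplication is holomorphic everywhere. The proof rests on a
two-sided estimate between the Grunsky operator and the extremal dilatation,
with constants independent of how the curves touch. Finally, we determine
exactly at which degenerate annuli the original pre-Schwarzian coordinates
remain valid.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and statement of results}

The diffeomorphism group of the circle has no complexification. Its accepted
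substitute is the semigroup of Neretin \cite{Neretin} and Segal \cite{Segal},
whose elements are annuli with parametrized (``rigged'') boundary curves,
multiplied by sewing. Let $\disk$ be the unit disk and $\disk^*$ its exterior
in $\cbar$. Capping off both boundary curves turns an annulus into a pair of
conformal maps $f:\disk\to\C$ and $g:\disk^*\to\cbar$ with disjoint images,
normalized by $f(0)=0$, $g(\infty)=\infty$ and $g'(\infty)=1$.

Radnell and Schippers \cite{RS12} considered the monoid $\ann$ of all such
pairs in which $f$ and $g$ have quasiconformal extensions. It contains the
group $\mathcal G$ of quasisymmetries (pairs with a common boundary curve) and
the monoid $\mathcal E$ of pairs $(f,\id)$. Their main theorem concerns the
subsemigroup $\ann^o$ of pairs whose images have disjoint \emph{closures}. It
states that $\ann^o$ is the quotient of the Teichm\"uller space of an annulus
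by $\mathbb Z$, that multiplication on $\ann^o$ is holomorphic, and that the
complex structure agrees with the one given by the pre-Schwarzian coordinates
\begin{equation}\label{eq:B}
 B(f,g)=\left(\frac{f''}{f'},\,f'(0),\,\frac{\hat g''}{\hat g'}\right),
 \qquad \hat g(z)=\frac{1}{g(1/z)}.
\end{equation}
Here functions are measured in the norm $\sup_{\disk}(1-|z|^2)|\cdot|$.

This leaves out the \emph{degenerate} annuli, whose boundary curves meet. The
set $P$ of contact points is an arbitrary closed subset of a curve, and the
region $W$ between the curves may have cusps and infinitely many components.
Our purpose is to extend the theorem to all of $\ann$. The coordinates $B$
cannot be used for this, since multiplication is not continuous in them
(Remark \ref{re:discontinuous}). They record $f$ and $g$ separately, and do not
see the relative position of the two curves at small scales. We use instead the
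\emph{period map} $Z$, which assigns to $(f,g)$ its full Grunsky operator,
including the off-diagonal block.

\medskip
\noindent{\bf Results}:
\begin{enumerate}
\item For $a,b\in\ann$, let $k(a,b)$ be the least dilatation of a
quasiconformal map of the sphere carrying $a$ to $b$, with $k(a,b)=1$ if there
is none. Then
\[ C^{-1}k(a,b)\le \|Z(a)-Z(b)\|\le 2k(a,b). \]
For $a=(f,g)$, the constant $C$ depends only on the dilatations of extensions
of $f$ and $g$ and on a lower bound for $|f'(0)|$. (Theorem
\ref{th:extension} and Corollary \ref{co:twosided}).
\item The period map is a bijection of $\ann$ onto a complex submanifold of a
Banach space, closed in an explicit open set. (Theorem \ref{th:embedding}).
\item One component of this manifold is $\ann^o$, with the complex structure of
\cite{RS12}. Every other component is biholomorphic to the Teichm\"uller space
of the corresponding region $W$. (Theorem \ref{th:components}).
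\item A family of annuli is holomorphic if and only if the values of $f$ and
$g$ depend holomorphically on the parameter. Multiplication is holomorphic on
all of $\ann\times\ann$. (Theorems \ref{th:families} and \ref{th:sewing}).
\item The coordinates $B$ embed the component of a degenerate annulus near that
annulus if and only if $P$ is uniformly perfect and the curves form no cusps,
in the sense of Definition \ref{de:U}. (Theorem \ref{th:criterion}).
\item Although $\mathcal E\cap\ann^o$ is a submanifold \cite{RS12},
$\mathcal E$ is not. Also, $B(\mathcal G)$ is not contained in the closure of
$B(\ann^o)$. (Propositions \ref{pr:E} and \ref{pr:spiral}).
\end{enumerate}
Throughout, submanifolds are embedded and have complemented tangent spaces, and
different components of a manifold may have different model spaces. We prove
(1), (2) and (4) for any number $n\ge2$ of disks in the sphere. Surfaces of
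higher genus are not treated.

Some comparison with earlier work is in order. Henriques and Tener \cite{HT}
studied degenerate annuli with smooth riggings. They proved that multiplication
preserves finite-dimensional holomorphic families, and that the contact set is
constant in such families. Their complex structure is a diffeology rather than
a manifold. Results (2)--(4) show that, for quasisymmetric riggings, the
holomorphic families are those of an actual Banach manifold.

Takhtajan and Teo \cite{TT} proved that the Grunsky operator is holomorphic on
the universal Teichm\"uller space. Radnell, Schippers and Staubach \cite{RSS}
constructed from it a holomorphic injective period map for $n$ disks with
disjoint closures. Result (2) replaces injectivity by an embedding, and allows
the disks to touch.

Result (1) is a version, for several quasidisks, of the univalence criterion of
Ahlfors \cite{Ahlfors}. The criteria of Beardon and Gehring \cite{BG} and
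Osgood \cite{Osgood} apply to connected domains with disjoint boundary
components. Ntalampekos \cite{Nt} recently obtained quasiconformal
uniformization and extension theorems for pairs of disks or quasidisks with at
most one common boundary point. We need arbitrary contact sets, and a
dilatation which tends to zero linearly.

The main new results are (1), (2) and (5). The Teichm\"uller spaces in (3) are
those of Lieb \cite{Lieb,EM}. The first half of (4) is closely related to
Mitra's universality theorem for holomorphic motions \cite{Mitra}, and the
second half follows the sewing argument of \cite{RS06} once the manifold
structure is available.

The rest of this section fixes notation. Section \ref{se:period} introduces the
period map and proves (1). Section \ref{se:teich} relates it to Teichm\"uller
space. Section \ref{se:complex} treats multiplication, the comparison with $B$,
and the two submonoids.

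\subsection{Non-overlapping maps and sewing}

We write $D(x,r)$ for the closed disk with centre $x$ and radius $r$. The
\emph{dilatation} of a quasiconformal map is the supremum norm of its Beltrami
coefficient.

\begin{definition}
For $n\ge2$, let $\mathcal N_n$ be the set of tuples $a=(f_1,\dots,f_n)$ of
injective meromorphic functions on $\disk$ with pairwise disjoint images, such
that $f_1(0)=0$ and $f_n(z)=1/z+O(1)$. Let $\ann_n\subset\mathcal N_n$ consist
of the tuples in which each $f_i$ extends to a quasiconformal map of $\cbar$.
We say that $a$ is \emph{$(K,\kappa)$-bounded} if the extensions can be chosen
$K$-quasiconformal and $|f_i'(0)|\ge\kappa>0$ for $i<n$.
\end{definition}

We identify $\ann$ with $\ann_2$ by $f_1=f$ and $f_2(z)=g(1/z)$. Put
\[ \Omega_i=f_i(\disk),\qquad E_i=\overline{\Omega_i},\qquad
   E=\bigcup_i E_i,\qquad W=\cbar\setminus E, \]
with an extra subscript $a$ where needed. The complement of $\Omega_n$ contains
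$0$ and has logarithmic capacity one, so it lies in $D(0,4)$.

Let $\Belt(W)$ be the open unit ball of $L^\infty(W)$, its elements being
extended by zero. For a compactly supported Beltrami coefficient $\mu$, let
$w^\mu$ be the solution of the Beltrami equation with $w^\mu(0)=0$ and
$w^\mu(x)=x+O(1)$ at $\infty$. By the Ahlfors--Bers theorem, $w^\mu(x)$ is
holomorphic in $\mu\in\Belt(W)$.

\begin{definition}
For $a\in\ann_n$ and $\mu\in\Belt(W)$ set
$a^\mu=(w^\mu\circ f_1,\dots,w^\mu\circ f_n)$. The \emph{class} of $a$ is
$\mathcal C(a)=\{a^\mu:\mu\in\Belt(W)\}$. We put
$k(a,b)=\inf\{\|\mu\|_\infty:a^\mu=b\}$ if $b\in\mathcal C(a)$, and $k(a,b)=1$
otherwise.
\end{definition}

Quasicircles have zero area. Hence every normalized quasiconformal map which is
conformal on the $\Omega_i$ is some $w^\mu$ with $\mu\in\Belt(W)$, and the
classes partition $\ann_n$.

Next let $a=(f_j)\in\ann_n$, $b=(\tilde f_j)\in\ann_m$ and $i<n$. By conformal
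welding \cite[III.1]{Lehto} there are quasiconformal maps $\iota_a,\iota_b$ of
$\cbar$ which take $\cbar\setminus E_{i,a}$ and $\cbar\setminus E_{m,b}$
conformally onto the two sides of a quasicircle and satisfy
\begin{equation}\label{eq:weld}
 \iota_a(f_i(z))=\iota_b(\tilde f_m(1/z)),\qquad |z|=1.
\end{equation}
On these two domains they are unique up to a common M\"obius transformation.

\begin{definition}
The sewn tuple $a\circ_i b\in\ann_{n+m-2}$ is obtained from
$(\iota_a\circ f_j)_j$ by replacing the $i$th entry with the list
$(\iota_b\circ\tilde f_j)_{j<m}$. The M\"obius transformation is chosen so that
the result is normalized.
\end{definition}

For $n=m=2$ this is the multiplication of $\ann$ defined in \cite{RS12}.

\section{The period model of the monoid}\label{se:period}
\subsection{The Grunsky operator}

Let $A^2$ be the Bergman space of $\disk$, and let $X$ be the Banach space of
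bounded operators from $(\overline{A^2})^n$ to $(A^2)^n$. Each $Z\in X$ has the
form
\[ (Z\varphi)_i(z)=\frac1\pi\sum_j\iint_\disk Z_{ij}(z,w)\varphi_j(w)\,dA_w \]
with kernels $Z_{ij}$ holomorphic on $\disk\times\disk$. Testing on reproducing
kernels gives
\begin{equation}\label{eq:norms}
 \|Z\|_\infty:=\max_{i,j}\,\sup_{z,w}\,(1-|z|^2)(1-|w|^2)|Z_{ij}(z,w)|\le\|Z\|.
\end{equation}

\begin{definition}
The \emph{Grunsky operator} $Z(a)$ of $a\in\mathcal N_n$ has the kernels
\[ Z^a_{ij}(z,w)=\frac{f_i'(z)f_j'(w)}{(f_i(z)-f_j(w))^2}
   -\frac{\delta_{ij}}{(z-w)^2}. \]
\end{definition}

With $\mathcal S$ denoting the Schwarzian derivative, we have
\begin{equation}\label{eq:special}
 Z^a_{ii}(z,z)=\tfrac16\,\mathcal Sf_i(z),\qquad\qquad
 Z^a_{in}(z,0)=-f_i'(z)\quad(i<n).
\end{equation}
The next lemma is essentially known (compare \cite{Hummel,TT,RSS}). We include
the proof because our disks may touch.

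\begin{lemma}\label{le:grunsky}
We have $\|Z(a)\|\le1$ for all $a\in\mathcal N_n$. Moreover, let
$t\mapsto a_t=(f_{i,t})$ map a complex Banach manifold into $\mathcal N_n$,
with $f_{i,t}(z)$ holomorphic in $t$ for all $i$ and all $z\ne0$. Then $Z(a_t)$
is holomorphic in $t$, and so is $B(a_t)$ if $n=2$.
\end{lemma}

\begin{proof}
Given $\varphi$, define $u\in L^2(\C)$ by
$(u\circ f_j)\overline{f_j'}=\varphi_j$, with $u=0$ off $\bigcup\Omega_j$. Then
$\|u\|=\|\varphi\|$. The principal value of
$\iint_\disk\varphi_i(w)(z-w)^{-2}dA_w$ vanishes for $z\in\disk$, since
$\varphi_i$ is antiholomorphic. Changing variables gives
$(Z(a)\varphi)_i=-(\mathcal Bu\circ f_i)f_i'$, where $\mathcal B$ is the
Beurling transform. As $\mathcal B$ is an isometry of $L^2(\C)$, we get
$\|Z(a)\|\le1$.

The map $B$ is also bounded, by the classical distortion theorem. On a complex
line in a chart, $f_{i,t}(z)$ is jointly holomorphic for $z\neq0$ by Hartogs'
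theorem. Hence $Z(a_t)$ and $B(a_t)$ become holomorphic after applying any
member of a separating family of point evaluations. A bounded map with this
property is holomorphic on each line \cite{GE}, and a bounded map which is
holomorphic on lines is holomorphic \cite{Chae}.
\end{proof}

\subsection{Almost affine maps}

Affine maps are complex affine and non-constant. We say that an affine map $A$
\emph{$\varepsilon$-approximates} $h$ on $D(x,r)$ if
$|h-A|\le\varepsilon|A'|r$ at all points of that disk where $h$ is defined.

\begin{lemma}\label{le:affine}
Let $H$ be a quasiconformal map fixing $\infty$, of dilatation at most
$k\le1/2$. Let $A$ be the affine map agreeing with $H$ at distinct points
$p,q$. Then $|H-A|\le C_Lk|A'||p-q|$ on $D(p,L|p-q|)$, where $C_L$ depends only
on $L$.
\end{lemma}

\begin{proof}
We may assume $p=0$, $q=1$ and $A=\id$. Let $H_t$ fix $0,1,\infty$ and have
Beltrami coefficient $t\mu_H/k$, where $|t|<3/4$. For $|x|\le L$, the function
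$H_t(x)-x$ is holomorphic in $t$ and vanishes at $t=0$. By compactness it is
bounded in terms of $L$. Apply the Schwarz lemma at $t=k$.
\end{proof}

For the rest of this section $a\in\ann_n$ is $(K,\kappa)$-bounded, and all
constants depend only on $K$ and $\kappa$. Each $\Omega_i$ is a $K$-quasidisk
whose boundary has diameter bounded below. It therefore has the following
standard property \cite{GH}:
\begin{equation}\label{eq:cork}
 \Omega_i\cap D(e,r)\text{ contains a disk of radius }2cr
 \qquad(e\in E_i\cap\C,\ 0<r\le100).
\end{equation}
The next lemma is a Whitney extension of the kind used by Tukia and
V\"ais\"al\"a \cite{TV} and by Azzam, Badger and Toro \cite{ABT}.

\begin{lemma}\label{le:whitney}
Let $h:E\cap\C\to\C$ be continuous, and holomorphic near $\infty$ with
$h(x)=x+O(1)$. Suppose that $h$ has an affine $\varepsilon$-approximation on
$D(e,r)$ for all $e\in E\cap\C$ and $0<r\le100$. If $\varepsilon$ is small
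enough, then $h$ extends to a quasiconformal map of $\cbar$ of dilatation
$O(\varepsilon)$.
\end{lemma}

\begin{proof}
Let $A_1$ and $A$ be approximations on two such disks
$D(e_1,r_1)\subset D(e,r)$. By \eqref{eq:cork} we can compare them at two
points of $E\cap D(e_1,r_1)$ at distance at least $cr_1$. This gives
$c\,r_1|A_1'-A'|\le2\varepsilon(|A_1'|r_1+|A'|r)$. For small $\varepsilon$ it
follows that
\begin{equation}\label{eq:compare}
 r_1|A_1'-A'|+\sup_{D(e_1,r_1)}|A_1-A|\le C\varepsilon|A'|r.
\end{equation}

Write $d(y)=\dist(y,E)$, so that $d\le4$. Take a smooth Whitney partition of
unity $\{\phi_q\}$ on $W$. Thus $\phi_q\geq0$ is supported in $D(y_q,d_q/4)$,
where $d_q=d(y_q)$, the supports have bounded overlap, and
$|\nabla\phi_q|\le C/d_q$. Let $e_q\in E$ be nearest to $y_q$, and let $A_q$
approximate $h$ on $D(e_q,2d_q)$. Define $H=h$ on $E$, $H(\infty)=\infty$, and
$H=\sum_q\phi_qA_q$ on $W$.

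Let $e\in E\cap\C$ and $r\le8$, and let $A$ approximate $h$ on $D(e,6r)$. If
$y\in D(e,r)$ and $\phi_q(y)\ne0$, then $d_q\le4r/3$ and
$y\in D(e_q,2d_q)\subset D(e,6r)$. So \eqref{eq:compare} yields
\begin{equation}\label{eq:nearE}
 |H-A|\le C\varepsilon|A'|r\quad\text{on }D(e,r).
\end{equation}
By \eqref{eq:cork}, $|A'|r$ is at most a constant times the oscillation of $h$
on $E\cap D(e,6r)$. Hence $H$ is continuous.

Now let $y\in W$. Apply the last paragraph with $e$ nearest to $y$ and
$r=2d(y)$. For every $q$ such that $\phi_q$ is not identically zero on
$D(y,d(y)/2)$, the number $d_q$ is comparable to $d(y)$. Differentiating
$H-A=\sum\phi_q(A_q-A)$ and using \eqref{eq:compare}, we get
\begin{equation}\label{eq:farE}
 |\nabla(H-A)|\le C\varepsilon|A'|\quad\text{on }D(y,d(y)/2).
\end{equation}

Consequently $H$ has an affine $\eta$-approximation, with
$\eta=O(\varepsilon)$, on every disk $D(x,r)$ with $r\le1$. Indeed, use
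\eqref{eq:farE} if $r\le d(x)/2$, and otherwise use \eqref{eq:nearE} on a disk
$D(e,3r)\supset D(x,r)$. For $|y-x|=r$ this gives
\[ (1-2\eta)|A'|r\le|H(y)-H(x)|\le(1+2\eta)|A'|r. \]
Thus $H$ is locally injective on $\C$, and it is conformal near $\infty$. It is
therefore a covering of the sphere, hence a sense-preserving homeomorphism. Its
circular dilatation is everywhere at most $(1+2\eta)/(1-2\eta)$. By the metric
definition of quasiconformality \cite[IV.4]{LV}, $H$ is quasiconformal with
dilatation at most $2\eta$.
\end{proof}

\subsection{Simultaneous quasiconformal extension}

For $b=(\tilde f_i)\in\mathcal N_n$, define $h=\tilde f_i\circ f_i^{-1}$ on
$\Omega_i$. We first extend $h$ from each disk separately. We use Ahlfors'
theorem \cite{Ahlfors}, \cite[II.4]{Lehto}: there is $\varepsilon(K)>0$ such
that a meromorphic function on a $K$-quasidisk, whose Schwarzian has hyperbolic
norm $\delta<\varepsilon(K)$, extends to a quasiconformal map of $\cbar$ of
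dilatation at most $\delta/\varepsilon(K)$.

\begin{lemma}\label{le:separate}
Suppose that $(1-|z|^2)^2|\mathcal S\tilde f_i-\mathcal Sf_i|\le\delta$ on
$\disk$ for all $i$, and that $|\tilde f_i'-f_i'|\le\delta$ on $D(0,1/2)$ for
$i<n$. If $\delta$ is small enough, then each $h|_{\Omega_i}$ has a
quasiconformal extension $H_i$ of dilatation $O(\delta)$ which fixes $\infty$.
\end{lemma}

\begin{proof}
Ahlfors' theorem gives extensions $H_i$ of dilatation $O(\delta)$, and $H_n$
fixes $\infty$. Let $i<n$, $p=f_i(0)$ and $\ell=\kappa/16$. By Koebe's theorem
$D(p,\ell)\subset f_i(D(0,1/2))$. On this disk $h(x)=x+\beta+O(\delta)$, for a
constant $\beta$ with $|\beta|\le8$.

Let $M$ be the M\"obius transformation for which $M^{-1}\circ H_i$ fixes $p$,
$p+\ell$ and $\infty$. By Lemma \ref{le:affine}, $M^{-1}\circ H_i$ moves
$p-\ell$ by $O(\delta)$. Thus $M$ agrees with translation by $\beta$, up to
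$O(\delta)$, at three well separated points. Hence
$u_0=1/H_i(\infty)=1/M(\infty)$ is $O(\delta)$.

Fix a smooth function $\psi$ which equals $1$ on $D(0,1/20)$ and vanishes off
$D(0,1/10)$. Post-compose $H_i$ with the map given in the coordinate $u=1/x$ by
$u\mapsto u-u_0\psi(u)$. This map has dilatation $O(\delta)$ and sends
$H_i(\infty)$ to $\infty$. It is the identity on
$D(0,10)\supset h(\Omega_i)$.
\end{proof}

\begin{theorem}\label{th:extension}
There are $\varepsilon_0,C>0$, depending only on $K$ and $\kappa$, with the
following property. If $a\in\ann_n$ is $(K,\kappa)$-bounded,
$b\in\mathcal N_n$, and $\delta=\|Z(b)-Z(a)\|_\infty\le\varepsilon_0$, then
$b=a^\mu$ for some $\mu\in\Belt(W_a)$ with $\|\mu\|_\infty\le C\delta$.
\end{theorem}

\begin{proof}
By \eqref{eq:special}, Lemma \ref{le:separate} applies with $6\delta$ in place
of $\delta$. Let $H_i$ be the resulting extensions. The Schwarz lemma gives
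$(1-|z|^2)|f_i'(z)|\ge\dist(f_i(z),\partial\Omega_i)$. So for finite
$u\in\Omega_i$ and $v\in\Omega_j$ the hypothesis implies
\begin{equation}\label{eq:kernel}
 \left|\frac{h'(u)h'(v)}{(h(u)-h(v))^2}-\frac1{(u-v)^2}\right|
 \le\frac{\delta}{\dist(u,\partial\Omega_i)\dist(v,\partial\Omega_j)}.
\end{equation}

Fix a disk $D(x,r)$ with $r\le100$, and let $A_i$ be the affine map agreeing
with $H_i$ at $x$ and $x+r$. By Lemma \ref{le:affine},
$|H_i-A_i|\le C\delta|A_i'|r$ on $D(x,2r)$. We claim that if $D(x,r)$ meets
both $E_i$ and $E_j$, then
\begin{equation}\label{eq:key}
 |H_j-A_i|\le C\delta|A_i'|r\quad\text{on }D(x,r).
\end{equation}

It suffices to show that $A_i'/A_j'=1+O(\delta)$ and
$A_i(x)-A_j(x)=O(\delta|A_i'|r)$. These two statements together are symmetric
in $i$ and $j$, so assume $i\ne j$ and $|A_j'|\le|A_i'|$. Inequality
\eqref{eq:kernel} is invariant under affine changes of source and target. We
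may therefore take $x=0$, $r=1$, $A_i=\id$ and $A_j(v)=\lambda v+\beta$ with
$0<|\lambda|\le1$.

By \eqref{eq:cork}, each of $\Omega_i\cap D(0,2)$ and $\Omega_j\cap D(0,2)$
contains a disk of radius $2c$. Let $u$ and $v$ range over the concentric disks
of radius $c$. Cauchy's estimates give
\begin{align*}
 h(u)&=u+O(\delta), & h'(u)&=1+O(\delta),\\
 h(v)&=\lambda v+\beta+O(\delta), & h'(v)&=\lambda(1+O(\delta)).
\end{align*}
Since $|u-v|\le4$, it follows from \eqref{eq:kernel} that
\[ \left(\frac{h(u)-h(v)}{u-v}\right)^2=\lambda(1+O(\delta)). \]
The pairs $(u,v)$ form a connected set. Hence, for one fixed square root
$\alpha$ of $\lambda$,
\[ u-\lambda v-\beta=\alpha(u-v)+O(\delta). \]
Comparing two values of $u$ at distance $c$ gives $\alpha=1+O(\delta)$.
Therefore $\lambda=1+O(\delta)$, and then $\beta=O(\delta)$. This proves
\eqref{eq:key}.

If $x\in E_i\cap E_j$, then \eqref{eq:key} gives
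$|H_j(x)-H_i(x)|\le C\delta|H_i(x+r)-H_i(x)|$ for all small $r$. Thus
$H_i(x)=H_j(x)$, and $h$ extends continuously to $E$. By \eqref{eq:key} again,
$A_i$ is an $O(\delta)$-approximation of $h$ on $D(x,r)$ whenever $x\in E_i$.
Lemma \ref{le:whitney} now extends $h$ to a map of dilatation $O(\delta)$. This
map is normalized and conformal on each $\Omega_i$, so it equals $w^\mu$ for
some $\mu\in\Belt(W_a)$.
\end{proof}

\begin{corollary}\label{co:twosided}
If $a\in\ann_n$ is $(K,\kappa)$-bounded, then for every $b\in\ann_n$,
\[ C^{-1}k(a,b)\le\|Z(b)-Z(a)\|_\infty\le\|Z(b)-Z(a)\|\le2k(a,b), \]
where $C=C(K,\kappa)$. Moreover, $Z$ is injective on $\ann_n$.
\end{corollary}

\begin{proof}
The first inequality follows from Theorem \ref{th:extension} and $k\le1$, and
injectivity is the case $\delta=0$ of that theorem. The second inequality is
\eqref{eq:norms}. The third follows from Lemma \ref{le:grunsky}: directly if
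$b\notin\mathcal C(a)$, and if $b=a^\mu$ by applying the Schwarz lemma to
$t\mapsto Z(a^{t\mu/\|\mu\|_\infty})-Z(a)$.
\end{proof}

\section{The relation between the monoid and Teichm\"uller space}
\label{se:teich}
\subsection{The Teichm\"uller space of the region between the disks}

Write $\mu\sim\nu$ if $\mu,\nu\in\Belt(W)$ are Teichm\"uller equivalent,
relative to the ideal boundary, on every component of $W$. Put
$T(W)=\Belt(W)/\!\sim$; this is a point if $W$ is empty. Let
$\Harm(W)\subset L^\infty(W)$ be the closed subspace of harmonic Beltrami
differentials $\rho_W^{-2}\bar\phi$, where $\rho_W$ is the hyperbolic density
and $\phi$ is holomorphic.

We need three standard facts. For connected $W$, the first two are the theorems
of Bers and of Ahlfors and Weill \cite[Chapter V]{Lehto}. For general $W$, and
for the third, see \cite{Lieb,EM}.
\begin{itemize}
\item[(T1)] $T(W)$ is a complex Banach manifold, and $\Belt(W)\to T(W)$ is a
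holomorphic split submersion. Each $w^\mu$ induces a biholomorphism
$T(W)\to T(w^\mu(W))$ taking $[\mu]$ to $[0]$.
\item[(T2)] The open unit ball of $\Harm(W)$ is mapped biholomorphically onto a
neighbourhood of $[0]$. Each $\mu$ with $\|\mu\|_\infty<1/3$ is equivalent to a
harmonic $\nu$ with $\|\nu\|_\infty\le3\|\mu\|_\infty$. The derivative of
$\mu\mapsto\nu$ at $0$ is a bounded projection of $L^\infty(W)$ onto
$\Harm(W)$.
\item[(T3)] If $\mu\sim\nu$, then $w^\mu=w^\nu$ on $E$, so that $a^\mu=a^\nu$.
\end{itemize}
From now on constants may depend on $a$. The converse of (T3) holds locally.

\begin{lemma}\label{le:local}
If $\mu,\nu\in\Belt(W)$ are small enough and $a^\mu=a^\nu$, then $\mu\sim\nu$.
\end{lemma}

\begin{proof}
The map $u=(w^\nu)^{-1}\circ w^\mu$ fixes $E$ pointwise and has small
dilatation. Let $y\in W$ and $d=\dist(y,E)$. Apply Lemma \ref{le:affine} to a
point $p\in E$ nearest to $y$ and a point $q\in E$ with $cd\le|p-q|\le d$. This
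gives $|u(y)-y|\le d/2$. So the segment from $y$ to $u(y)$ lies in $W$, and its
hyperbolic length is bounded independently of $y$.

Thus $u$ preserves each component of $W$. Lifting the straight-line homotopy,
we obtain a lift of $u$ to the universal cover which moves points a bounded
hyperbolic distance. This lift is the identity on the unit circle, so
$\mu\sim\nu$.
\end{proof}

\subsection{The period map is an embedding}

We state the next lemma in a form which also applies to $B$.

\begin{lemma}\label{le:embed}
Let $\mathcal C(a)\subset\mathcal M\subset\ann_n$, and let $\Theta$ map
$\mathcal M$ into a complex Banach space $Y$. Suppose that
$\mu\mapsto\Theta(a^\mu)$ is holomorphic, and that
$k(a,b)\le C\|\Theta(b)-\Theta(a)\|$ for all $b\in\mathcal M$. Then
$\Psi(\nu)=\Theta(a^\nu)$ maps every small ball about $0$ in $\Harm(W)$
biholomorphically onto a submanifold of $Y$. This submanifold is a
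neighbourhood of $\Theta(a)$ in $\Theta(\mathcal M)$.
\end{lemma}

\begin{proof}
Let $\nu$ be small and harmonic, and let $\mu$ be small with $a^\mu=a^\nu$.
Then $\mu\sim\nu$ by Lemma \ref{le:local}, so
$\|\nu\|_\infty\le3\|\mu\|_\infty$ by (T2). Taking the infimum over $\mu$,
\[ \|\nu\|_\infty\le3k(a,a^\nu)\le3C\|\Psi(\nu)-\Psi(0)\|. \]
Hence $D\Psi(0)$ is bounded below.

Every bounded operator from a subspace of a Banach space into $L^\infty(W)$
extends boundedly to the whole space \cite{Hasumi}. Extend the inverse of
$D\Psi(0)$ in this way to $Y$, and compose with the projection in (T2). The
result is a bounded left inverse of $D\Psi(0)$. The first assertion now follows
from the inverse function theorem.

If $\Theta(b)$ is close to $\Theta(a)$, then $k(a,b)$ is small. By (T2) and
(T3), $b=a^\nu$ with $\nu$ small and harmonic. This proves the second
assertion.
\end{proof}

\begin{theorem}\label{th:embedding}
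The period map $Z$ is a bijection of $\ann_n$ onto a closed complex submanifold
of the open set
\[ \mathcal U=\{Z\in X:\ \|Z_{ii}\|<1\text{ for all }i,\ \
   Z_{in}(0,0)\ne0\text{ for }i<n\}. \]
For each $a\in\ann_n$, the map $\nu\mapsto Z(a^\nu)$, $\nu\in\Harm(W)$, is a
local parametrization at $Z(a)$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:grunsky} and Corollary \ref{co:twosided}, $Z$ is injective and
Lemma \ref{le:embed} applies at every point with $\mathcal M=\ann_n$. It
remains to consider $\mathcal U$.

The block $Z^a_{ii}$ is the classical Grunsky operator of $f_i$. It has norm
less than one if and only if $f_i$ has a quasiconformal extension
\cite[Section 9.4]{Pom}. Together with \eqref{eq:special}, this shows
$Z(\ann_n)\subset\mathcal U$.

Suppose that $Z(a_l)\to Z\in\mathcal U$. Along a subsequence the maps in $a_l$
converge locally uniformly. The limits are non-constant by \eqref{eq:special},
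so by Hurwitz's theorem they form a tuple $a\in\mathcal N_n$. The kernels
converge pointwise, so $Z=Z(a)$. Since $\|Z_{ii}\|<1$, we have $a\in\ann_n$.
\end{proof}

We give $\ann_n$ the topology and complex structure of $Z(\ann_n)$. By
Corollary \ref{co:twosided}, $b\to a$ if and only if $k(a,b)\to0$.

\begin{theorem}\label{th:components}
The component of $a\in\ann_n$ is $\mathcal C(a)$, and $[\mu]\mapsto a^\mu$ is a
surjective local biholomorphism $T(W)\to\mathcal C(a)$. For $n=2$:
\begin{enumerate}
\item $\ann^o$ is a component, and it has the complex structure of
\cite{RS12};
\item if $a$ is degenerate, then the components of $W$ are simply connected and
$T(W)\to\mathcal C(a)$ is a biholomorphism.
\end{enumerate}
Thus each degenerate component is a bounded product of at most countably many
universal Teichm\"uller spaces. The isolated points of $\ann$ are exactly the
elements of $\mathcal G$.
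\end{theorem}

\begin{proof}
The classes are connected, and they are open by Corollary \ref{co:twosided}.
The map $[\mu]\mapsto a^\mu$ is well defined by (T3). It is biholomorphic near
$[0]$ by (T2) and Theorem \ref{th:embedding}, and near any other point by the
change of base point in (T1).

For $a\in\ann^o$, this map is the covering of $\ann^o$ with group $\mathbb Z$
which defines the complex structure in \cite{RS12}. This proves (1).

Now let $P=E_1\cap E_2$ be non-empty. Then $E$ is a locally connected
continuum. So each component $V$ of $W$ is simply connected, and its Riemann
map $\phi:\disk\to V$ extends continuously to $\overline\disk$ by the theorems
of Torhorst and Carath\'eodory.

The points $\theta\in S^1$ with $\phi(\theta)\notin P$ are dense. Otherwise,
since $\phi$ is not constant on any arc, $\partial V$ would contain an open arc
common to $\partial\Omega_1$ and $\partial\Omega_2$. The two sides of such an
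arc are filled by $\Omega_1$ and $\Omega_2$, so it cannot meet $\partial V$.

Near a point $\phi(\theta)\notin P$, the set $W$ coincides with one of the
Jordan domains $\cbar\setminus E_i$. Hence exactly one component of $W$, and
exactly one of its prime ends, lies over that point.

If $a^\mu=a^\nu$, then $u=(w^\nu)^{-1}\circ w^\mu$ fixes $E$ pointwise. By the
above, $u$ preserves $V$ and fixes a dense set of its prime ends, and so fixes
all of them. Thus $\mu\sim\nu$, which proves (2). Finally, $W$ is empty exactly
when $a\in\mathcal G$.
\end{proof}

\section{The complex structures and holomorphic sewing}\label{se:complex}
\subsection{Holomorphic families and multiplication}

\begin{theorem}\label{th:families}
A map $t\mapsto a_t$ from a complex Banach manifold into $\ann_n$ is
holomorphic if and only if $f_{i,t}(z)$ is holomorphic in $t$ for all $i$ and
all $z\ne0$. For $n=2$ this holds if and only if $B(a_t)$ is holomorphic in
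$t$.
\end{theorem}

\begin{proof}
In the charts $\nu\mapsto a^\nu$, the values $w^\nu(f_i(z))$ are holomorphic in
$\nu$. Conversely, if the values are holomorphic in $t$, then so is $Z(a_t)$ by
Lemma \ref{le:grunsky}. It takes values in the submanifold $Z(\ann_n)$, so
$a_t$ is holomorphic. For $B$, one direction is Lemma \ref{le:grunsky}, and the
other follows by integrating the pre-Schwarzians.
\end{proof}

In particular, no other manifold structure on $\ann$ has the same holomorphic
families as $B$.

\begin{theorem}\label{th:sewing}
Each sewing map $\circ_i:\ann_n\times\ann_m\to\ann_{n+m-2}$ is holomorphic. In
particular, multiplication is holomorphic on all of $\ann\times\ann$.
\end{theorem}

\begin{proof}
Fix $a$ and $b$, and let $p=a\circ_ib$. The maps $\iota_a$ and $\iota_b$ take
$W_a$ and $W_b$ conformally onto disjoint subsets of $W_p$. For
$\mu\in\Belt(W_a)$ and $\nu\in\Belt(W_b)$, push forward to obtain
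\[ \sigma=(\iota_a)_*\mu+(\iota_b)_*\nu\in\Belt(W_p). \]
The maps $w^\sigma\circ\iota_a\circ(w^\mu)^{-1}$ and
$w^\sigma\circ\iota_b\circ(w^\nu)^{-1}$ are conformal off $w^\mu(E_{i,a})$ and
$w^\nu(E_{m,b})$ respectively. They satisfy \eqref{eq:weld} for $a^\mu$ and
$b^\nu$. By uniqueness of welding, $a^\mu\circ_ib^\nu=p^\sigma$. Now $\sigma$
is a bounded linear function of $(\mu,\nu)$, and $\sigma\mapsto p^\sigma$ is
holomorphic. So $\circ_i$ is holomorphic in the charts at $a$ and $b$.
\end{proof}

\begin{remark}\label{re:discontinuous}
The topology induced on $\ann$ by $B$ does not even make multiplication
continuous. Let $f(z)=(\sqrt{1-z}-1)/3$, so that $f''/f'=1/(2(1-z))$. As
$\theta\to0$ we have $B(e^{i\theta}z,\id)\to B(\id,\id)$. However, for
$e^{i\theta}\ne1$ the product
$(f,\id)\cdot(e^{i\theta}z,\id)=(f(e^{i\theta}z),\id)$ has $B$-distance at
least $1$ from $(f,\id)$.
\end{remark}

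\subsection{Compatibility with the pre-Schwarzian coordinates}

From now on $n=2$. The map $B$ is a holomorphic injection on every component,
and on $\ann^o$ it is a chart \cite{RS12}. We now decide when it embeds a
degenerate component. Put
\[ P=E_1\cap E_2,\qquad s(x)=\dist(x,E_1)+\dist(x,E_2). \]

\begin{definition}\label{de:U}
A degenerate annulus has \emph{uniform contact} if there is $c>0$ such that
\begin{itemize}
\item[(U1)] $s(x)\ge c\dist(x,P)$ for all $x\in\C$ (there are no cusps), and
\item[(U2)] $P$ meets $\{x:cr\le|x-p|\le r\}$ for all $p\in P$ and $0<r\le1$
($P$ is uniformly perfect).
\end{itemize}
\end{definition}

For example, this holds if $g=\id$ and $f(\disk)=\disk\cap\{\Re x<1/2\}$. It
fails whenever $P$ has an isolated point.

\begin{theorem}\label{th:criterion}
For a degenerate $a\in\ann$, the following are equivalent.
\begin{enumerate}
\item $a$ has uniform contact.
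\item $B$ maps a neighbourhood of $a$ biholomorphically onto a submanifold
which is a neighbourhood of $B(a)$ in $B(\mathcal C(a))$.
\item The inverse of $B|_{\mathcal C(a)}$ is continuous at $B(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Let $b\in\mathcal C(a)$, with $\delta=\|B(b)-B(a)\|$ small. By
Cauchy's estimates and integration, the hypotheses of Lemma \ref{le:separate}
hold with $O(\delta)$ in place of $\delta$. Let $H_1,H_2$ be the extensions it
provides. They agree on $P$, because $b\in\mathcal C(a)$.

Suppose that $D(x,r)$, with $r\le100$, meets both $E_1$ and $E_2$. By (U1)
there is $p\in P$ with $|p-x|\le2r/c$. By (U2) there is $q\in P$ with
$cr/100\le|p-q|\le r/100$. By Lemma \ref{le:affine}, the affine map agreeing
with $H_1$ and $H_2$ at $p$ and $q$ is an $O(\delta)$-approximation of both on
$D(x,r)$. If the disk meets only one $E_i$, Lemma \ref{le:affine} applies
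directly to $H_i$. So Lemma \ref{le:whitney} gives $k(a,b)\le C\delta$, and
Lemma \ref{le:embed} gives (2).

Since $B$ is injective, (2) implies (3).

Now suppose that (1) fails. We first construct, for large $j$, smooth functions
$v_j$ and points $y_j\in E_2$ with
\begin{equation}\label{eq:vj}
 |v_j|\le Cs,\quad|\nabla v_j|\le C,\quad\|\bar\partial v_j\|_\infty\to0,\quad
 0<s(y_j)\le|v_j(y_j)|,\quad s(y_j)\to0.
\end{equation}
The supports of the $v_j$ will miss $P$ and lie in a fixed compact subset of
$\C\setminus\{0\}$.

\emph{Case 1: (U1) fails for every $c$.} Choose $x_0$ with
$\dist(x_0,P)>j^2s(x_0)$. Since $E_1\subset D(0,4)$, such points stay bounded,
so $s(x_0)=O(j^{-2})$. We use a standard selection argument. If
$D(x_l,2js(x_l))$ contains a point where $s<s(x_l)/2$, call that point
$x_{l+1}$. The total displacement is at most $4js(x_0)<\dist(x_0,P)$. The
process must stop, since otherwise it would converge to a zero of $s$, that is,
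to a point of $P$.

We obtain $x$ with $0<r=s(x)=O(j^{-2})$ and $s\ge r/2$ on $D(x,2jr)$. Set
\[ v_j(\zeta)=r\,\psi\!\left(\frac{\zeta-x}{jr}\right), \]
where $\psi$ is a fixed bump function, equal to $1$ on $D(0,1)$ and supported
in $D(0,2)$. Let $y_j$ be a point of $E_2$ nearest to $x$. Then
$r/2\le s(y_j)\le r=v_j(y_j)$, and \eqref{eq:vj} holds.

\emph{Case 2: (U1) holds, but (U2) fails for every $c$.} There are $p\in P$ and
$r\le j^{-3}$ such that $P$ misses $\{j^{-2}r\le|\zeta-p|\le j^3r\}$. On
$\{r/j\le|\zeta-p|\le jr\}$ we then have $s(\zeta)\ge c|\zeta-p|/2$. Set
\[ v_j(\zeta)=(\zeta-p)\,\psi\!\left(\frac{\log(|\zeta-p|/r)}{\log j}\right), \]
where now $\psi$ is a bump function supported in $[-1,1]$ with $\psi(0)=1$.
Then $\bar\partial v_j=O(1/\log j)$. Taking $y_j\in E_2$ with $|y_j-p|=r$ gives
\eqref{eq:vj}.

In either case let $\chi=\dist(\cdot,E_1)/s$, so that $|\nabla\chi|\le1/s$ off
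$P$. By \eqref{eq:vj} we can fix $t>0$ such that all the functions $tv_j$ and
$t\chi v_j$ are $\frac12$-Lipschitz. Put
\[ U_j=\id+t\chi v_j,\qquad V_j=\id+tv_j. \]
These maps are bi-Lipschitz. We have $U_j=\id$ on $E_1$ and $U_j=V_j$ on $E_2$,
and the dilatation of $V_j$ tends to zero.

Let $\sigma_j$ be the Beltrami coefficient of $V_j^{-1}$ on $V_j(\Omega_2)$,
extended by zero, and let $N_j=w^{\sigma_j}$. Then $N_j\circ U_j$ is normalized
and conformal on $\Omega_1\cup\Omega_2$. Therefore
\[ b_j=(N_j\circ f,\ N_j\circ V_j\circ g)\in\mathcal C(a). \]
The normalized maps $N_j$ and $N_j\circ V_j$ are conformal on $\Omega_1$ and
$\Omega_2$ respectively, and their dilatations tend to zero. Multiply their
Beltrami coefficients by a complex parameter and apply the Schwarz lemma to
each entry of $B$. This gives $B(b_j)\to B(a)$.

If (3) held, we could write $b_j=a^{\nu_j}$ with $\nu_j\to0$. The maps
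$G_j=N_j^{-1}\circ w^{\nu_j}$ would have dilatation tending to zero and would
equal $U_j$ on $E$. Apply Lemma \ref{le:affine} to a point of $E_1$ nearest to
$y_j$ and a second point of $E_1$ at distance $s(y_j)$ from it. We get
$|G_j(y_j)-y_j|=o(s(y_j))$. But
$|G_j(y_j)-y_j|=t|v_j(y_j)|\ge ts(y_j)$, a contradiction.
\end{proof}

\subsection{Bounded univalent functions and quasisymmetries}

By Theorem \ref{th:sewing}, composition in $\mathcal E$ preserves holomorphic
families. However, the submanifold property proved in \cite{RS12} for
$\mathcal E\cap\ann^o$ already fails for two tangent circles. The proof adapts
Rudin's averaging argument \cite{Rudin}.

\begin{proposition}\label{pr:E}
$\mathcal E$ is not a submanifold of $\ann$ near $a=(z/(2-z),\id)$.
\end{proposition}

\begin{proof}
Choose a M\"obius coordinate $\zeta$ in which $\Omega_2=\{\Im\zeta<0\}$ and
$\Omega_1=\{\Im\zeta>1\}$. Let $\zeta_0$ be the coordinate of $f(0)$. Let
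$J:L^\infty(W)\to T_a\ann$ be the derivative of $\mu\mapsto a^\mu$ at $0$; it
has a bounded right inverse. The velocity of this deformation is a vector field
$v$ on the sphere with $\bar\partial v=\mu$. Since $DZ$ is injective, we may
identify $J\mu$ with $v|_E$ modulo quadratic polynomials.

Let $Y\subset T_a\ann$ consist of the vectors for which $v$ can be chosen to
vanish on $\Omega_2$. For $y\in Y$, let $Ry$ be the restriction of this $v$ to
$\{\Im\zeta\ge1\}$. It is continuous, and holomorphic in $\Omega_1$.
Differentiating Lemma \ref{le:affine}, with $p=\Re\zeta$ and $q=p+\Im\zeta$,
gives
\begin{equation}\label{eq:R}
 |Ry(\zeta)|\le C\|y\|\Im\zeta.
\end{equation}

For real $\xi$ put $\mu_\xi=e^{i\xi\Re\zeta}$ on $W$. If $\xi>0$, the
corresponding field is $0$ for $\Im\zeta\le0$ and
\[ v_\xi(\zeta)=-2i\,\xi^{-1}\bigl(e^{\xi\min(\Im\zeta,1)}-1\bigr)e^{i\xi\zeta}
   \qquad(\Im\zeta\ge0). \]
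Thus $J\mu_\xi\in Y$, and $RJ\mu_\xi(x+i)=m(\xi)e^{i\xi x}$ with
$m(\xi)=-2i(1-e^{-\xi})/\xi$. Likewise $J\mu_0\in Y$ and $RJ\mu_0=-2i$.

Suppose that $\mathcal E$ is a submanifold near $a$. Its tangent space $Y_0$ is
complemented and lies in $Y$. So there is a bounded projection $\Pi$ of
$T_a\ann$ onto $Y_0+\C J\mu_0\subset Y$. For $\xi>0$ and small $t$, deform
$\Omega_1$ by $\zeta+t(v_\xi(\zeta)-v_\xi(\zeta_0))$ and leave $\Omega_2$
fixed. By Theorem \ref{th:families} this is a holomorphic curve in
$\mathcal E$. Hence $\Pi J\mu_\xi=J\mu_\xi$ for $\xi>0$.

Let $F_\xi=R\Pi J\mu_\xi$. The mean of $e^{-i\xi x}F_\xi(x+i)$ over $[-L,L]$
equals $m(\xi)$ if $\xi>0$. If $\xi<0$, it tends to $0$ as $L\to\infty$, as one
sees by moving the contour upwards and using \eqref{eq:R}.

For real $x$ and $\varepsilon>0$, the function
$\sum_{0<|l|\le N}l^{-1}e^{-i\varepsilon lx}\mu_{\varepsilon l}$ has norm at
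most $4$, since the partial sums of $\sum\sin(l\theta)/l$ are bounded by $2$.
Apply $R\Pi J$, evaluate at $x+i$, and average over $x$. We obtain
\[ \Bigl|\sum_{l=1}^N\frac{m(\varepsilon l)}{l}\Bigr|\le C, \]
with $C$ independent of $N$ and $\varepsilon$. Letting $\varepsilon\to0$ shows
that the harmonic series is bounded, which is absurd.
\end{proof}

At the end of \cite{RS12} it is asked whether $\mathcal G$ lies in a suitably
defined boundary of $\ann^o$. We show that the boundary in the coordinates $B$
will not serve. The use of a spiral as an obstruction goes back to Gehring
\cite{Gehring}.

\begin{proposition}\label{pr:spiral}
There is $a\in\mathcal G$ such that $B(a)$ is not in the closure of
$B(\ann^o)$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the image of the upper half-plane under the bi-Lipschitz map
$z\mapsto z|z|^i$. It is a quasidisk, invariant under multiplication by the
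group $\Lambda=\{t^{1+i}:t>0\}$. Choose a M\"obius transformation $M$ and
$a\in\mathcal G$ with $\Omega_1=M(\Sigma)$ and $\Omega_2=M(-\Sigma)$.

Suppose that $b_j\in\ann^o$ and $B(b_j)\to B(a)$. Lemma \ref{le:separate} gives
extensions $H_{1,j}$ and $H_{2,j}$ whose dilatations tend to zero. They
converge to the identity on $\Omega_1$ and $\Omega_2$ respectively, and hence
uniformly on the sphere. Since $b_j\in\ann^o$, the map
$G_j=M^{-1}\circ H_{2,j}^{-1}\circ H_{1,j}\circ M$ takes $\overline\Sigma$ into
$\Sigma$. In particular $G_j(0)\neq0$, while $G_j(0)\to0$ and
$G_j(\infty)\to\infty$.

Choose $\lambda_j\in\Lambda$ with $|\lambda_jG_j(0)|=1$. Then
$\lambda_jG_j(\infty)\to\infty$, so by continuity there is $\tau_j\in\Lambda$
with $|\lambda_jG_j(\tau_j)-\lambda_jG_j(0)|=1$. A subsequence of the maps
$\lambda_jG_j(\tau_jz)$ converges to a map $\alpha z+\beta$ with
$|\alpha|=|\beta|=1$, which takes $\overline\Sigma$ into itself.

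Conjugating by $\lambda\in\Lambda$, we see that $\alpha z+\lambda\beta$ has the
same property. Letting $\lambda\to0$ gives
$\alpha\overline\Sigma\subset\overline\Sigma$, and so $\alpha=1$. Thus
$\overline\Sigma$ is mapped into itself by translation by each $\lambda\beta$.
These include arbitrarily short vectors in every direction, which forces
$\overline\Sigma=\cbar$. This is a contradiction.
\end{proof}

\end{document}
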